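\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\let\p\partial
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbf R}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{m-lemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Splitting psc-bordisms]{Splitting positive scalar curvature bordisms\\ along hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Botvinnik and Kazaras proved that, for $n\le 7$, a positive scalar curvature (psc) bordism of $n$-manifolds over the circle induces a psc-bordism of volume minimizing hypersurfaces. We replace the circle by the classifying space of any countable graph of groups, so that the hypersurfaces may be null-homologous, and we allow arbitrary stable minimal hypersurfaces in the ends. For $n\le 10$ we show that the given bordism, after an isotopy of its metric relative to the boundary, contains a psc-bordism between exactly these hypersurfaces. If the metric is a product near the hypersurfaces in the ends, it can be made a product near the whole new bordism. We deduce a converse to the Botvinnik--Kazaras theorem and a Mayer--Vietoris sequence for psc-bordism.
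\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Minimal hypersurfaces and psc-bordism}
We write $R_g$ for the scalar curvature of a metric $g$. Unless we say otherwise, manifolds are compact and oriented, and metrics, maps and properly embedded hypersurfaces are products near the boundary. An \emph{isotopy} is a path of psc-metrics. Given a space $B$, we write
\[
(Z,\bar g,\bar\gamma):(Y_0,g_0,\gamma_0)\rightsquigarrow(Y_1,g_1,\gamma_1)
\]
for a psc-bordism with a map $\bar\gamma:Z\to B$ extending the maps $\gamma_i:Y_i\to B$. The resulting bordism group of closed psc $n$-manifolds is $\Pos_n(B)$.

Schoen and Yau \cite{SY} showed that a closed two-sided stable minimal hypersurface in a psc-manifold is conformal to a psc-manifold. Botvinnik and Kazaras carried this over to bordisms.

\begin{theorem}[{\cite[Theorem 5]{BK}}]\label{thm:BK}
Let $3\le n\le 7$, and let $(Y_i,g_i,\gamma_i)$, $i=0,1$, be connected psc $n$-manifolds which are psc-bordant over $S^1$. Then some psc-bordism $(Z,\bar g,\bar\gamma)$ between them contains a hypersurface $W$, dual to $[\bar\gamma]\in H^1(Z;\mathbf Z)$, which is a psc-bordism between hypersurfaces dual to $[\gamma_0]$ and $[\gamma_1]$.
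\end{theorem}

They also show that the conformal class of $\bar g|_W$ is positive, and that $\p W$ may be taken close to a given volume minimizer.

The theorem leaves several questions. Can $\p W$ be prescribed, in particular when it is stable but not minimizing? Can one keep the given bordism? Is there a converse? Finally, is there a version for separating hypersurfaces, such as those dual to a free product decomposition of $\pi_1$, which minimization in homology cannot see? We answer these four questions for $n\le10$.

\subsection{Hypersurfaces dual to a splitting}
\begin{definition}\label{def:splitting}
A \emph{splitting} of a connected CW complex $K$ is a decomposition
\[
K=K'\cup_{i_\pm}(A\times[-1,1]).
\]
Here $A$ and $K'$ are countable CW complexes with aspherical components, and the attaching maps $i_\pm:A\times\{\pm1\}\to K'$ are injective on the fundamental group of each component.
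\end{definition}

The circle is the case $A=K'=\mathrm{pt}$. Every amalgamated product, HNN extension or graph of groups, in the countable setting, gives an example \cite{SW}. We fix a splitting and identify $A$ with $A\times\{0\}$. A map $\gamma:M\to K$ is \emph{transverse} if its $[-1,1]$-coordinate is smooth near
\[
X_\gamma:=\gamma^{-1}(A)
\]
and has $0$ as a regular value. Then $X_\gamma$ is a co-oriented hypersurface with a map to $A$.

\begin{definition}
Let $X$ be a two-sided hypersurface in a psc-manifold $(M,g)$, and let $h=g|_X$.
\begin{enumerate}
\item[(a)] $X$ is a \emph{neck} if $g=h+dt^2$ near $X$.
\item[(b)] $X$ is \emph{admissible} if it is minimal and there is a smooth function $u>0$ on $X$, independent of the collar coordinate near $\p X$, such that
\begin{equation}\label{eq:adm}
R_h-2u^{-1}\Delta_hu>0 .
\end{equation}
\end{enumerate}
A triple $(M,g,\gamma)$ is \emph{split} if $\gamma$ is transverse and $X_\gamma$ is a neck.
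\end{definition}

Necks are admissible, with $u=1$. So are closed two-sided stable minimal hypersurfaces, see Section \ref{sec:stab}. If $X$ is a neck in a closed manifold $(Y,g)$, a \emph{stretching} of $g$ is a metric obtained by replacing $dt^2$ with $\varphi(t)^2dt^2$, $\varphi>0$, in a fixed product neighborhood of $X$. The stretchings of $g$ form a contractible family of psc-metrics.

Our first result holds in every dimension. It is proved in Section \ref{sec:neck}.

\begin{theorem}\label{thm:neck}
Let $X\subset(M,g)$ be admissible, with function $u$, and let $d=\dim X\ge2$. Near $\p X$, assume that $X$ is a neck and $u=1$. Then $g$ is isotopic to a metric for which $X$ is a neck with induced metric $u^{2/(d-1)}g|_X$. During the isotopy $X$ remains admissible, and the metric on $\p M$ changes only by stretching.
\end{theorem}

\subsection{Splitting a psc-bordism}
Here is the main result. Any of the $X_i$ and $Y_i$ may be empty.

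\begin{theorem}\label{thm:main}
Let $2\le n\le10$, and let $(Z,\bar g,\bar\gamma):(Y_0,g_0,\gamma_0)\rightsquigarrow(Y_1,g_1,\gamma_1)$ be a psc-bordism over $K$ with $\dim Z=n+1$. Assume that $\gamma_i$ is transverse and that $X_i=X_{\gamma_i}$ is admissible, for instance stable minimal, for $i=0,1$.

Then there are a psc-metric $\bar g'$ isotopic to $\bar g$ and a transverse map $\bar\gamma'$ homotopic to $\bar\gamma$, both relative to $\p Z$, such that $W=X_{\bar\gamma'}$ has the following properties.
\begin{enumerate}
\item[(i)] $\p W=X_0\sqcup-X_1$, and $W$ is admissible in $(Z,\bar g')$. In particular, $\bar g'|_W$ is conformal to a psc-metric with minimal boundary.
\item[(ii)] For any psc-metrics $h_i$ conformal to $g_i|_{X_i}$, the manifold $W$ carries a metric making it a psc-bordism $(X_0,h_0)\rightsquigarrow(X_1,h_1)$ over $A$.
\item[(iii)] If both ends are split, then $(Z,\bar g',\bar\gamma')$ can be chosen to be split.
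\end{enumerate}
\end{theorem}

Taking both ends empty gives the following.

\begin{cor}\label{cor:closed}
Every closed psc-triple $(Y,g,\gamma)$ over $K$ with $3\le\dim Y\le11$ becomes split after an isotopy of $g$ and a homotopy of $\gamma$.
\end{cor}

Thus Theorem \ref{thm:main} applies to all ends after such a change. If one starts with a stable hypersurface with multiplicities, one first applies Theorem \ref{thm:neck} and then takes parallel copies inside the neck.

The next theorem identifies exactly what is lost in passing to the hypersurface. Let $P$ be any space, let $j$ be induced by the inclusion $K'\subset K$, and put $i=(i_+)_*-(i_-)_*$.

\begin{theorem}\label{thm:MV}
For $n\le10$, passing from a split triple to its neck defines a homomorphism $\p$, and the sequence
\begin{multline*}
\Pos_n(A\times P)\xrightarrow{\ i\ }\Pos_n(K'\times P)\xrightarrow{\ j\ }\Pos_n(K\times P)\\
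\xrightarrow{\ \p\ }\Pos_{n-1}(A\times P)\xrightarrow{\ i\ }\Pos_{n-1}(K'\times P)
\end{multline*}
is exact. If $X_\gamma\subset(Y,g)$ is stable minimal, then $\p[Y,g,\gamma]$ is represented by $X_\gamma$ with any psc-metric in its induced conformal class.
\end{theorem}

\begin{cor}\label{cor:circle}
Let $n\le10$.
\begin{enumerate}
\item[(a)] Projection to $P$, together with $\p$, gives an isomorphism
\[
\Pos_n(S^1\times P)\cong\Pos_n(P)\oplus\Pos_{n-1}(P).
\]
\item[(b)] For countable groups $G_1$ and $G_2$,
\[
\Pos_n(B(G_1*G_2))\cong\bigl(\Pos_n(BG_1)\oplus\Pos_n(BG_2)\bigr)/\Pos_n(\mathrm{pt}).
\]
\end{enumerate}
\end{cor}

Part (a) contains the converse of Theorem \ref{thm:BK}: two triples are psc-bordant over $S^1$ if and only if the underlying psc-manifolds are psc-bordant and so are their Schoen--Yau hypersurfaces.

\begin{rem}
The injectivity in Definition \ref{def:splitting} cannot be dropped. Cut $K=S^2$ along its equator, so that $A=S^1$ and $K'$ is two points. The identity map of the round sphere is not in the image of $j$, although $\Pos_1(S^1)=0$.
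\end{rem}

\begin{rem}
One would like Theorems \ref{thm:main} and \ref{thm:MV} for all $n$, and we do not prove this. The bound $n\le10$ enters only through the generic regularity theorem of Chodosh, Mantoulidis, Schulze and Wang \cite{CMSW}, quoted as Theorem \ref{thm:CMSW}. The gain from $7$ to $10$ is owed to their work, and our proofs apply whenever that theorem holds in dimension $\dim Z$. The descent methods of \cite{BW,BZ} work in all dimensions, but they use the possibly noncompact regular part of a minimizer and do not supply the compact bordism needed here.
\end{rem}

The proof of Theorem \ref{thm:main} has three ingredients. We minimize volume among equivariant maps to the Bass--Serre tree. We prescribe $\p W$ by a mean convex barrier with a long strip attached. Then we apply Theorem \ref{thm:neck}.

The idea of lengthening a collar until a minimizer becomes a cylinder comes from the Main Lemma of \cite{BK}. The perturbations in the Appendix follow Smale \cite{Sm}. The link between least area hypersurfaces and trees goes back to \cite{FHS,Du}, see also \cite{Ka}. Theorem \ref{thm:neck} is related to the boundary deformations of \cite{AB,BH}.

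Frenck \cite{Fr} recently used surgery to construct psc-metrics which are products near a given hypersurface. He assumes dimension at least six, a split injection of fundamental groups and a tangential condition. Corollary \ref{cor:closed} lets the hypersurface move, but needs none of these assumptions and preserves the isotopy class of the metric.

Theorem \ref{thm:MV} is a geometric counterpart of the Mayer--Vietoris sequences for analytic structure groups in \cite{Sie,PS}. It is also an analogue of Cappell's splitting theorem \cite{Ca}, with no term corresponding to his $\mathrm{UNil}$ obstruction.

\section{Preliminaries and Theorem \ref{thm:neck}}

\subsection{Stability}\label{sec:stab}
Let $X\subset(M,g)$ be two-sided and stable minimal, with second fundamental form $\mathrm{II}$. By the Gauss equation, stability says that
\begin{equation}\label{eq:stab}
Q(\phi):=\int_X 2|\nabla\phi|^2+R_h\phi^2\ \ge\ \int_X(R_g+|\mathrm{II}|^2)\phi^2
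\end{equation}
for compactly supported $\phi$. If $X$ is closed and $R_g>0$, the first eigenfunctions of $-2\Delta_h+R_h$ on the components of $X$ therefore satisfy \eqref{eq:adm}.

Conversely, \eqref{eq:adm} and $\p_\nu u=0$ imply that $Q$ is positive definite on $H^1(X)$. For $d=\dim X\ge3$ we have $2<4(d-1)/(d-2)$, and $\p X$ is totally geodesic. So the first Neumann eigenfunction of the conformal Laplacian gives a conformal psc-metric with minimal boundary. If $X$ is a closed surface, testing with constants shows that it is a union of spheres. A closed admissible curve must be empty.

\subsection{Labellings}
Put $\Gamma=\pi_1(K)$. The universal cover $\tilde K$ is contractible. So are the components of the preimage $\tilde A$ of $A$, and the components of $\tilde K\setminus\tilde A$. These components are the edges and the vertices of a countable tree $\cT$, see \cite{SW}. The coordinate on $[-1,1]$ orients the edges, and $\Gamma$ preserves this orientation. We write $V$ for the set of vertices.

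A map $M\to K$ induces a $\Gamma$-cover $\tilde M$, and a tilde will denote preimages in it. A \emph{labelling} of $M$ is a measurable $\Gamma$-equivariant map $f:\tilde M\to V$. It is \emph{regular with wall $W$} if $W$ is a properly embedded hypersurface, $f$ is locally constant off $\tilde W$, and its values on the two sides of $\tilde W$ are adjacent. A transverse map $\gamma$ defines a regular labelling with wall $X_\gamma$.

\begin{lemma}\label{lem:label}
Let $\gamma:M\to K$ be transverse on $\p M$. Let $f$ be a regular labelling with wall $W$ which agrees on $\p M$ with the labelling of $\gamma$. Then $\gamma$ is homotopic, relative to $\p M$, to a transverse map $\gamma'$ with $X_{\gamma'}=W$.
\end{lemma}

\begin{proof}
The orientation of the edges co-orients $W$. We extend the boundary values to an equivariant map $\tilde M\to\tilde K$, cell by cell. First send each component of $\tilde W$ into the component of $\tilde A$ given by its edge, and extend transversely over a bicollar. Then send the remaining part with label $v$ into the component $v$ of $\tilde K\setminus\tilde A$. There is no obstruction, since $\Gamma$ acts freely on $\tilde M$ and the targets are contractible. As $\tilde K$ is contractible, the result is equivariantly homotopic to the lift of $\gamma$, relative to the boundary.
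\end{proof}

\subsection{Traces of isotopies}\label{sec:trace}
Let $g_\sigma$, $\sigma\in[0,1]$, be a smooth isotopy on a closed manifold $Y$. Let $\sigma(s)$ pass from $0$ to $1$ over a long interval $I$, with small first and second derivatives, and be constant near the ends. Then the \emph{trace} $g_{\sigma(s)}+ds^2$ is a psc-metric on $Y\times I$. We use three properties of it.
\begin{enumerate}
\item[(T1)] If $X$ is admissible for all $g_\sigma$, with functions $u_\sigma$ smooth in $\sigma$, then $X\times I$ is admissible in a sufficiently slow trace. Indeed it is minimal, and $u_{\sigma(s)}$ satisfies \eqref{eq:adm}.
\item[(T2)] If $X$ is a neck and $g_\sigma$ is independent of $\sigma$ near $X$, then $X\times I$ is a neck.
\item[(T3)] Attaching the trace to a psc-manifold $Z$ with boundary $(Y,g_0)$ is the end result of an isotopy on $Z$ with boundary path $g_\sigma$. To see this, lengthen the collar and use the metrics $g_{\tau\sigma(s)}+ds^2$, $\tau\in[0,1]$.
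\end{enumerate}
Restriction of psc-metrics to the boundary is a Serre fibration \cite{EF}. Hence:
\begin{enumerate}
\item[(F)] If an isotopy on $Z$ restricts to a null-homotopic loop of psc-metrics on $\p Z$, then its two ends are isotopic relative to $\p Z$.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:neck}}\label{sec:neck}
We use Fermi coordinates $g=h_t+dt^2$ around $X$, and put $h=h_0$. For each $\epsilon>0$ there are $\tau<\epsilon$ and an even cutoff $\zeta:\R\to[0,1]$ with
\[
\zeta=0\text{ near }0,\qquad \zeta=1\text{ for }|t|\ge\tau,\qquad |t\zeta'|+|t^2\zeta''|\le\epsilon .
\]
One takes a slowly varying function of $\log|t|$.

\medskip\noindent\emph{Step 1: raising the scalar curvature along $X$.}
Choose $\beta:X\to[0,1]$ which vanishes near $\p X$ and equals $1$ on the support of $\nabla u$. Put $\eta=t^2(1-\zeta)$. Then $\eta''\ge-4\epsilon$, $\eta''(0)=2$, and $|\eta|+|\eta'|=O(\tau)$. For a fixed $C>0$ and $\sigma\in[0,1]$, the metric $e^{-2\sigma C\beta\eta}g$ has scalar curvature
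\[
R_g+2d\,\sigma C\beta\eta''+O(\tau).
\]
This is positive if $\epsilon$ is small. The metric and the mean curvature of $X$ do not change. At $\sigma=1$ the scalar curvature along $X$ is $R_g+4dC\beta$. Taking $C$ large, we may assume from now on that
\begin{equation}\label{eq:raised}
R_g>2|\nabla\log u|^2\quad\text{along }X.
\end{equation}
We choose new Fermi coordinates, and a new $\epsilon$ and $\zeta$.

\medskip\noindent\emph{Step 2: inserting a long warped cylinder.}
For $\delta\in(0,1]$ put
\[
\theta_0=\delta+(1-\delta)\zeta(t),\qquad \varphi^2=1+\frac{1-\theta_0}{\theta_0}\,u^2,\qquad g^\delta=h_t+\varphi^2dt^2 .
\]
Thus $g^1=g$, and $g^\delta=g$ for $|t|\ge\tau$. Let $\theta=\varphi^{-2}$, and let $H_t$ be the $g$-mean curvature of the level sets of $t$. The scalar curvature is
\[
R_{g^\delta}=(1-\theta)R_{h_t}+\theta R_g-2\varphi^{-1}\Delta_{h_t}\varphi-H_t\,\p_t\theta .
\]
Since $\varphi^{-1}\Delta\varphi=(1-\theta)u^{-1}\Delta u+\theta(1-\theta)|\nabla\log u|^2$, this becomes
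\begin{equation}\label{eq:convex}
R_{g^\delta}=(1-\theta)\Bigl(R_{h_t}-2\frac{\Delta_{h_t}u}{u}\Bigr)+\theta\Bigl(R_g-2(1-\theta)|\nabla\log u|^2\Bigr)-H_t\,\p_t\theta .
\end{equation}
By \eqref{eq:adm} and \eqref{eq:raised}, both brackets have a positive lower bound for small $|t|$. Now $\theta=\theta_0/(\theta_0+(1-\theta_0)u^2)$, so $|\p_t\theta|\le C|\zeta'|$ uniformly in $\delta$. Since $X$ is minimal, $|H_t|\le C|t|$. The last term of \eqref{eq:convex} is therefore $O(\epsilon)$. For small $\epsilon$, all the metrics $g^\delta$ are psc.

Put $a=(1-\delta)/\delta$ and $r=\sqrt a\,t$. Where $\zeta=0$,
\[
g^\delta=h_{r/\sqrt a}+(a^{-1}+u^2)\,dr^2 .
\]
As $\delta\to0$ this converges smoothly, on bounded $r$-intervals, to $h+u^2dr^2$, which is psc by \eqref{eq:adm}. Given $L$, we take $\delta$ small and interpolate linearly, with a cutoff in $r$, to reach a metric equal to $h+u^2dr^2$ on $|r|\le L$. Throughout this step $X$ is minimal with metric $h$.

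\medskip\noindent\emph{Step 3: removing the warping.}
Put $h^\sigma=u^{2\sigma/(d-1)}h$, $u_\sigma=u^{1-\sigma}$, $v=\log u$ and $q=\frac{d-2}{d-1}$. Then
\[
u^{\frac{2\sigma}{d-1}}\Bigl(R_{h^\sigma}-2\frac{\Delta_{h^\sigma}u_\sigma}{u_\sigma}\Bigr)
=R_h-2\Delta_hv-\bigl[q\sigma^2+2q\sigma(1-\sigma)+2(1-\sigma)^2\bigr]|\nabla v|^2 .
\]
The bracket is at most $1+(1-\sigma)^2\le2$, so the expression is positive by \eqref{eq:adm}. Let $\chi$ be a cutoff supported in $(-1,1)$ and equal to $1$ near $0$. If $L$ was chosen large, the metrics
\[
h^{\sigma\chi(r/L)}+u_{\sigma\chi(r/L)}^2\,dr^2,\qquad\sigma\in[0,1],
\]
are psc. In them $X$ is totally geodesic and admissible with function $u_\sigma$. At $\sigma=1$ it is a neck with the stated metric.

Near $\p M$, Steps 1 and 3 change nothing, and Step 2 only multiplies $dt^2$ by a function of $t$. This proves Theorem \ref{thm:neck}. \qed

\section{Volume minimizing labellings}

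\subsection{The variational problem}
In this section $(D,g)$ is a connected psc-manifold of dimension $n+1$, $2\le n\le10$, with a $\Gamma$-cover. Its boundary is nonempty and strictly mean convex, so the metric is not a product there. We fix a regular labelling $f_0$ whose wall lies in the interior. We attach an exterior collar to $D$ and consider only labellings which agree on this collar with the locally constant extension of $f_0$.

Each edge $e$ divides $\cT$ into half-trees $\cT_e^\pm$. For a labelling $f$ we put
\[
E_e=f^{-1}(\cT_e^+),\qquad \mu_f=\sum_e|D\mathbf 1_{E_e}| .
\]
The measure $\mu_f$ is $\Gamma$-invariant, and we regard it as a measure on $D$. Its total mass $\cA(f)$ is the volume of the wall when $f$ is regular. We write $\mathcal P$ for perimeter, and $\p E$ for the support of $|D\mathbf 1_E|$. The standard facts (G1)--(G3) used below are listed in Appendix \ref{app:facts}.

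\begin{m-lemma}
The functional $\cA$ has a minimizer $f$. The set $T=\spt\,\mu_f$ is a compact subset of the interior of $D$, and each $E_e$ is locally perimeter minimizing. Moreover, for each neighborhood $U$ of $T$ there are metrics $g_k=w_k^{2/n}(g+b_k)$, closed hypersurfaces $\Sigma_k\subset U$ and labellings $f_k$ such that:
\begin{enumerate}
\item[(a)] $\Sigma_k$ is smooth, two-sided and stable minimal for $g_k$;
\item[(b)] $f_k$ is locally constant off $\tilde\Sigma_k$, has distinct values on its two sides, and equals $f$ off $\tilde U$;
\item[(c)] $b_k$ and $w_k-1$ are supported in $U$, $b_k\to0$ smoothly, $w_k\to1$ in $C^1$, and $\nabla^2w_k\le o(1)\,g$;
\item[(d)] near each component of $T$ of multiplicity one, $w_k=1$ and $\Sigma_k$ converges to $T$, smoothly and with multiplicity one at the regular points.
\end{enumerate}
\end{m-lemma}

By (c) and the formula for a conformal change, the metrics
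\begin{equation}\label{eq:path}
(1+\sigma(w_k-1))^{2/n}(g+\sigma b_k),\qquad\sigma\in[0,1],
\end{equation}
have scalar curvature at least $R_g-o(1)$.

\subsection{Proof of the Main Lemma: outline}
We divide the proof into three claims.

\begin{claim}\label{cl:exist}
A minimizer $f$ exists, and $T$ does not meet $\p D$.
\end{claim}

\begin{claim}\label{cl:local}
Each $E_e$ is locally perimeter minimizing, and $T$ has finitely many components. Each component $T_a$ has a neighborhood $U_a$ such that, on each component of $\tilde U_a$, the map $f$ takes exactly two values $v_-$ and $v_+$.
\end{claim}

The distance $m$ from $v_-$ to $v_+$ is the \emph{multiplicity} of $T_a$. The two orderings of the pair $\{v_-,v_+\}$ define a double cover of $U_a$. We call $T_a$ \emph{two-sided} if this cover is trivial over $T_a$. In that case we shrink $U_a$ so that the cover is trivial, and let $\hat U$ be one sheet. Otherwise $T_a$ is \emph{one-sided}, and $\hat U$ is the double cover, with deck transformation $\iota$.

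In both cases $E=\{f=v_-\}$ is a well-defined subset of $\hat U$ with compact connected boundary. In the one-sided case $\iota$ exchanges $E$ with its complement, and some element of $\Gamma$ exchanges $v_-$ with $v_+$. No element of $\Gamma$ reverses an edge. So $m$ is then even, and the midpoint $v_0$ of $[v_-,v_+]$ is a vertex.

\begin{claim}\label{cl:global}
The set $E$ minimizes perimeter among its compactly supported modifications in $\hat U$.
\end{claim}

Given the claims, we work in disjoint small neighborhoods of the components $T_a$.

If $T_a$ is two-sided, Lemma \ref{lem:two} of the Appendix replaces $E$ by a set $E'$ whose boundary is smooth and stable minimal for a nearby metric. We use the label $v_-$ on $E'$ and $v_+$ off $E'$.

If $T_a$ is one-sided, Lemma \ref{lem:one} gives such a set with $\overline E\subset\mathrm{int}\,E'$, whose boundary projects to an embedded two-sided hypersurface in $U_a$. We use the label $v_+$ off $E'$, the label $v_-$ off $\iota E'$, and the label $v_0$ on $E'\cap\iota E'$. This rule is compatible with $\iota$.

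The two lemmas give (a)--(c). Components of multiplicity one are two-sided, so they also give (d).

\subsection{Proof of Claim \ref{cl:exist}}
Take a minimizing sequence $f_k$. There are countably many edges. So after passing to a subsequence, each of the sets $E_e(f_k)$ converges, locally in $L^1$ and almost everywhere, to a set $E_e$. By lower semicontinuity and Fatou's lemma, the total perimeter of the limit is at most $\inf\cA$. We must check that the sets $E_e$ come from a labelling.

Let $\Omega$ be a relatively compact connected smooth domain in the cover which meets the exterior collar in an open set. On some open subset of $\Omega$ all the $f_k$ equal one vertex $v$. Apply the Poincar\'e inequality to each $E_e(f_k)$, or to its complement, and sum over $e$:
\[
\int_\Omega \mathrm{dist}_\cT(f_k,v)\le C(\Omega)\,\cA(f_k).
\]
For almost every $x\in\Omega$, the set of edges separating $v$ from $f_k(x)$ converges to a geodesic segment or ray starting at $v$. By the inequality and Fatou's lemma it is almost always a segment. We define $f(x)$ to be its endpoint. This is the unique vertex such that $f(x)\in\cT_e^+$ exactly when $x\in E_e$. Such domains $\Omega$ cover $\tilde D$, because $D$ is connected with nonempty boundary. So $f$ is a minimizing labelling.

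For the second assertion we use the usual barrier argument, compare \cite{Wh}. Let $r$ be the distance to $\p D$. Near $\p D$ we have $\Delta r\le-c<0$. For any hyperplane $\Pi$ it follows that
\[
\mathrm{tr}_\Pi\nabla^2r\le-c+C|\nabla^\Pi r|^2 .
\]
Put $\xi=\phi(r)\nabla r$, where $\phi=e^{1/(r-\epsilon)}$ for $r<\epsilon$ and $\phi=0$ otherwise. If $\epsilon$ is small, then $\phi'\le-C\phi$, and so $\mathrm{div}_\Pi\,\xi\le-c\phi$. The flow of $\xi$ maps $D$ into itself, and hence carries $f$ to competitors. Minimality gives $\int\phi\,d\mu_f\le0$. Thus $T\subset\{r\ge\epsilon\}$. \qed

\subsection{Proof of Claim \ref{cl:local}}
Fix an edge $e$ and a lift $B$ of a small interior ball. Let $F$ have least perimeter among the sets which agree with $E_e$ outside $B$, all perimeters being measured in a slightly larger ball. Let $p^\pm$ be the nearest point projections onto $\cT_e^\pm$. On $B$ define
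\[
f'=p^+\circ f\ \text{ on }F,\qquad f'=p^-\circ f\ \text{ off }F,
\]
extend equivariantly, and put $f'=f$ elsewhere. Then $E_e(f')=F$ near $B$.

Let $e'$ be an edge of $\cT_e^+$, and let $G\subset E_e$ be the preimage under $f$ of the half-tree of $e'$ which does not contain $e$. For $f'$, the set $G$ is replaced by $G\cap F$. Since $G\cup F$ agrees with $E_e$ outside $B$, we have $\mathcal P(G\cup F)\ge\mathcal P(F)$. The inequality
\begin{equation}\label{eq:sub}
\mathcal P(G\cap F)+\mathcal P(G\cup F)\le\mathcal P(G)+\mathcal P(F)
\end{equation}
now gives $\mathcal P(G\cap F)\le\mathcal P(G)$. The same argument with complements applies to the edges of $\cT_e^-$. Therefore
\[
\cA(f')\le\cA(f)-\mathcal P(E_e)+\mathcal P(F),
\]
and $E_e$ is minimizing in $B$.

By the lower density bound (G1), only finitely many $\p E_e$ meet a given compact set. Any two of the sets $E_e$ are nested, after replacing them by complements if necessary. By (G3), those $\p E_e$ which pass through a point $x$ bound the same set near $x$, up to complement. So $f$ takes exactly two values near $x$, and $T$ is locally a single minimizing boundary. By (G2) it has finitely many components.

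Choose $\rho>0$ such that $f$ takes exactly two values on each lifted ball of radius $3\rho$ centered on $\tilde T_a$. Both values occur in every ball centered on $\tilde T_a$. So the $\rho$-neighborhood of $T_a$ serves as $U_a$. \qed

\subsection{Proof of Claim \ref{cl:global}}
Let $F$ be a compactly supported modification of $E$. In the two-sided case, label $F$ by $v_-$ and its complement by $v_+$. This changes $\cA$ by $m(\mathcal P(F)-\mathcal P(E))$, so $\mathcal P(F)\ge\mathcal P(E)$.

In the one-sided case put $F^*=\hat U\setminus\iota F$, which is another modification of $E$. Use the label $v_-$ on $F\cap F^*$, the label $v_+$ off $F\cup F^*$, and $v_0$ on the rest. This descends to a competitor for $f$. Comparing masses in $\hat U$ and using \eqref{eq:sub}, we obtain
\[
m\,\mathcal P(E)\le\tfrac m2\bigl(\mathcal P(F\cap F^*)+\mathcal P(F\cup F^*)\bigr)\le m\,\mathcal P(F).
\]
This proves Claim \ref{cl:global}, and with it the Main Lemma. \qed

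\section{Proof of Theorem \ref{thm:main}}

\subsection{Reduction to split ends}
Write $(Y,g,\gamma)$ for the whole boundary, and put $X=X_\gamma$. We first show that (i) and (ii) follow from (iii).

Theorem \ref{thm:neck} gives an isotopy of $g$ which makes $X$ a neck, with a metric $h'$ conformal to $g|_X$. (If $n=2$, then $X$ is empty.) Attach its trace to $Z$, apply (iii), and attach the reversed trace. By (T3) and (F), the resulting metric is isotopic to $\bar g$ relative to the boundary.

The hypersurface is $W=W'\cup(X\times I)$, where $W'$ is a neck. It is admissible by (T1), since the functions $u_\sigma$ of Theorem \ref{thm:neck} end at $u_1=1$. Together with Section \ref{sec:stab}, this proves (i).

For (ii), note that $W'$ is a psc-bordism with boundary metric $h'$. Any two conformal psc-metrics on $X$ are isotopic: interpolate linearly the Yamabe factor, or the logarithm of the conformal factor if $\dim X=2$. Attaching a trace to $W'$ gives (ii).

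It remains to prove (iii), and we may take $Z$ connected. Suppose $Z$ is closed. By the Gromov--Lawson construction, in its isotopy form \cite{GL,EF}, we may assume that a small ball in $Z$ is surrounded by a cylinder $S^n\times I$. We make $\bar\gamma$ constant there, with value outside $A$, and remove the ball. It can be glued back at the end. So we assume from now on that $Y\ne\emptyset$. We write $h=g|_X$.

\subsection{Long collars}
Let $\lambda$ be large. After attaching the trace of a stretching, we may assume that $Y$ contains $X\times[-3,3]$ with metric $h+\lambda^2dt^2$. We still denote the metric of $Y$ by $g$. Its scalar curvature has a positive lower bound independent of $\lambda$. Put
\[
Z^\infty=Z\cup\bigl(Y\times[0,\infty)\bigr),\qquad \bar g=g+\lambda^2ds^2\ \text{ on the collar}.
\]
Make $\bar\gamma$ transverse, relative to $Y$, and extend it independently of $s$. Let $f_0$ be its labelling. In the collar its wall is $X\times\{0\}\times[0,\infty)$.

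Fix a closed region $\Omega\subset[-3,3]\times[0,\infty)$, symmetric in $t$, as follows. It contains $\{s\le1\}$ and $\{|t|\le1\}$. It coincides with $\{s\le1\}$ where $|t|\ge2$, and with $\{|t|\le1\}$ where $s\ge2$. Its relative boundary consists of two smooth curves, with curvature $\kappa$ and outward normal $\nu$. Set
\[
D^\infty=Z\cup(Y\times[0,1])\cup(X\times\Omega)\subset Z^\infty .
\]

Next fix a smooth function $\psi(t,s)$, even in $t$, such that:
\begin{enumerate}
\item $\psi=0$ near $s=0$ and along $t=0$;
\item $\psi$ is independent of $t$ for $|t|\ge5/2$;
\item for $s\ge3$, $\psi$ is independent of $s$, and is positive when $0<|t|\le1$;
\item $n\,\p_\nu\psi>|\kappa|$ along the two curves.
\end{enumerate}
By (1) and (2), $\psi$ extends to $Z^\infty$. Neither $\Omega$ nor $\psi$ depends on $\lambda$, so the gradient and Hessian of $\psi$ tend to zero as $\lambda\to\infty$. We fix $\lambda$ so large that $e^{2\chi(s)\psi}\bar g$ is psc whenever $0\le\chi\le1$ and $|\chi'|,|\chi''|\le1$.

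Put $\tilde g=e^{2\psi}\bar g$. By (4), the mean curvature of $\p D^\infty$ is
\[
e^{-\psi}\lambda^{-1}(\kappa+n\,\p_\nu\psi)>0 .
\]
Let $D_\ell$ be the double of $D^\infty\cap\{s\le\ell\}$ along the face $s=\ell$, where $\ell>3$. It has smooth, strictly mean convex boundary, and contains the strip
\[
X\times[-1,1]\times[3,2\ell-3].
\]
The cover and $f_0$ double as well, and the wall of $f_0$ lies in the interior. Let $f^\ell$ be the minimizer given by the Main Lemma, and put $T_\ell=\spt\,\mu_{f^\ell}$.

If $X$ is empty, we use $D^\infty$ itself, which is then compact. In that case Claim \ref{cl:strip} and the straightening below are not needed.

\begin{claim}\label{cl:strip}
There are intervals $J_\ell\subset[3,\ell]$, with lengths tending to infinity, with the following property. After translating the midpoint of $J_\ell$ to $s=0$, the part of $T_\ell$ in the strip converges smoothly on compact sets, with multiplicity one, to $X\times\{0\}\times\R$.
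\end{claim}

\begin{proof}
Over each component of $X$, the boundary labels on the two sides of the strip are the endpoints of an edge $e$. The set $E_e$ descends to a subset $E$ of this part of the strip. It contains one side and misses the other.

Since $\psi\ge0$ in the strip, projection to $X\times\{0\}\times\R$ does not increase volume. So over any interval $J$, the sets $E$ have total perimeter at least $\lambda\vol(X)|J|$. Hence the \emph{excess}
\[
\mu_{f^\ell}(\text{strip over }J)-\lambda\vol(X)|J|
\]
is nonnegative and additive in $J$. Comparison with $f_0$, whose wall lies where $\psi=0$, bounds the total excess independently of $\ell$. We may therefore choose $J_\ell$ with length tending to infinity and excess tending to zero.

The boundaries $\p E_{e'}$ for all other edges have total volume at most the excess. They are stationary in a slightly wider strip, because $T_\ell$ avoids $\p D_\ell$. By the monotonicity formula, they eventually miss every fixed compact set after translation.

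Any limit of the sets $E$ has zero excess, and there is no loss of perimeter in the limit. Its boundary therefore lies in $\{\psi=0\}=\{t=0\}$, and so equals $X\times\{0\}\times\R$. Allard's theorem gives smooth convergence.
\end{proof}

\subsection{An admissible wall}
Let $c>0$ be a lower bound for $R_{\tilde g}$ and $R_h$. It does not depend on $\ell$. Choose $L$ and functions $\chi_1(s),\chi_2(s)$ with
\[
\chi_1^2+\chi_2^2=1,\quad \spt\,\chi_1\subset\{s<L\},\quad\spt\,\chi_2\subset\{s>0\},\quad 2\lambda^{-2}\bigl(\chi_1'^2+\chi_2'^2\bigr)\le c/8 .
\]
Take $\ell$ large, and translate $s$ as in Claim \ref{cl:strip}. Then apply the Main Lemma with $U$ small and $k$ large. By (d), over $0\le s\le3L$ the pair $(g_k,\Sigma_k)$ is as close as we wish in $C^5$ to $(\tilde g,X\times\{0\}\times\R)$.

We keep $(g_k,\Sigma_k,f_k)$ on the part of $D^\infty$ with $s\le L$. We use $\tilde g$ and $f_0$ outside $D^\infty$ and for $s\ge2L$. Over $[L,2L]$ we interpolate the metrics, and the graphs, with a cutoff. This gives a metric and a labelling on $Z^\infty$, with a two-sided hypersurface $W$ across which the label jumps.

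The mean curvature $H$ of $W$ is $C^2$-small and supported over $[L,2L]$. We remove it with the conformal factor $\exp(-\frac2nH\,r\,\chi(r))$, where $r$ is the signed distance to $W$ and $\chi$ is a fixed cutoff equal to $1$ near $0$. This factor is $C^2$-close to $1$ and does not change the metric on $W$. Finally, beyond $s=3L$ we cut off $\psi$ to zero. There $W=X\times\{0\}\times\R$ remains totally geodesic, since $\psi$ is even in $t$.

Now $W$ is minimal in a psc-metric which equals $\bar g$ for large $s$. This metric is isotopic to $\bar g$ through metrics with the same property. Indeed, one first turns on the cut-off function $\psi$, and then uses \eqref{eq:path} together with the $C^2$-small changes just made.

We check that $W$ is admissible. If $\phi$ is supported in $\{s<L\}$, then $Q(\phi)\ge\frac c2\int\phi^2$ by \eqref{eq:stab}. The same holds if $\phi$ is supported in $\{s>0\}$, because there the metric of $W$ is $C^2$-close to $h+\lambda^2ds^2$. For any $\phi\in H^1(W)$ we obtain
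\[
Q(\phi)=Q(\chi_1\phi)+Q(\chi_2\phi)-2\int_W\bigl(|\nabla\chi_1|^2+|\nabla\chi_2|^2\bigr)\phi^2\ \ge\ \frac c4\int_W\phi^2 .
\]
Choose a smooth function $F>0$ on $W$ which equals $R_W$ far out on the cylindrical end. By coercivity there is $v\in H^1(W)$ with
\[
(-2\Delta+R_W)v=F-R_W .
\]
By elliptic estimates, $v$ and its derivatives tend to zero at infinity. The function $u=1+v$ solves $(-2\Delta+R_W)u=F$. Testing with its compactly supported negative part gives $u\ge0$, and the strong maximum principle gives $u>0$. Cutting off $v$ far out preserves \eqref{eq:adm} and makes $u=1$ on the end.

\subsection{Completion of the proof}
Truncate $Z^\infty$ far out, and identify the result with $Z$ by rescaling the collar. Theorem \ref{thm:neck} now makes $W$ a neck.

Suppose that the labels on the two sides of a component of $W$ are at distance $m>1$. This component is closed, because the components reaching $\p Z$ have multiplicity one. We replace it by $m$ parallel copies inside its neck, and label the gaps by the successive vertices of the geodesic between the two labels. The labelling is now regular, and its wall is a neck.

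The boundary metric is a stretching of the original one. After reparametrizing the normal coordinate of the neck, we may assume that the two agree near $X$. Attach the trace of a stretching, constant near $X$, which returns to the original boundary metric. By (T2) the wall is still a neck.

Throughout the construction the boundary metric has stayed in the contractible family of stretchings. By (T3) and (F), the final metric $\bar g'$ is isotopic to $\bar g$ relative to $\p Z$. The labelling agrees with that of $\gamma$ on $Y$, so Lemma \ref{lem:label} provides $\bar\gamma'$. This proves (iii), and Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:MV}}
The maps to $P$ are carried along unchanged, so we omit $P$ from the notation. For $n\le1$ all the groups vanish.

\subsection{The boundary homomorphism}
Every class in $\Pos_n(K)$ has a split representative. For $n\ge3$ this is Corollary \ref{cor:closed}, since isotopies and homotopies give psc-bordisms. For $n=2$ the manifold is a union of spheres, and its map to $K$ is null-homotopic on each of them.

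By Theorem \ref{thm:main}(iii), two split representatives of one class are joined by a split bordism. Its neck is a psc-bordism over $A$ between their necks. So $\p$ is well defined, and it is clearly additive. The last assertion of Theorem \ref{thm:MV} follows from Theorem \ref{thm:neck}, because conformal psc-metrics are isotopic.

\subsection{Exactness}
Recall that $K\setminus A$ deformation retracts to $K'$.

\medskip\noindent\emph{At $\Pos_n(K')$.}
For a psc-manifold $W$ over $A$, the cylinder $W\times[-1,1]$ shows that $ji[W]=0$. Conversely, let $Y$ be a psc-manifold over $K'$ which bounds over $K$. It is split, with empty neck. By Theorem \ref{thm:main}(iii) we may take the null-bordism to be split, with a closed neck $W$. Cutting along $W$ gives a psc-bordism over $K'$, which shows that $[Y]=\pm i[W]$.

\medskip\noindent\emph{At $\Pos_{n-1}(A)$.}
Cutting a split manifold along its neck $X$ gives a psc null-bordism of $i[X]$, so $i\p=0$. Conversely, given such a null-bordism, glue in $X\times[-1,1]$ and map it to $A\times[-1,1]$. The result is split, with neck $X$.

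\medskip\noindent\emph{At $\Pos_n(K)$.}
Clearly $\p j=0$. Suppose that $Y$ is split and that its neck $(X,h)$ bounds a psc-manifold $W$ over $A$. Let $Y'$ be the complement of an open product neighborhood of $X$.

Take a hexagon $S$ with a metric $g_S$ for which the sides have length one and product collars, compatible at the right-angled corners. For large $\lambda$, the metric $h+\lambda^2g_S$ on $X\times S$ is psc. Along three alternating sides of $S$, attach the two ends of $\p Y'\times[0,\lambda]\subset Y'\times[0,\lambda]$ and the face $X\times[0,\lambda]\subset W\times[0,\lambda]$. We do this so that one free side closes up $Y'\times\{0\}$.

The result is a psc-bordism from a stretching of $Y$ to $Y'$ capped off by two copies of $W$. As a manifold it is
\[
(Y\times I)\cup_{X\times[-1,1]}(W\times[-1,1]).
\]
After a homotopy of $\gamma$ we may assume that it is a product on the neck. It then extends over this bordism, by mapping $W\times[-1,1]$ to $A\times[-1,1]$. The image of the outgoing end misses $A$. Hence $[Y]$ lies in the image of $j$. \qed

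\begin{proof}[Proof of Corollary \ref{cor:circle}]
For $K=S^1$ we have $i=0$, and projection to $P$ is a left inverse of $j$. This gives (a). For (b), take $A=\mathrm{pt}$ and $K'=BG_1\sqcup BG_2$. Then $i$ is injective in every degree, so $\p=0$ and $j$ induces the stated isomorphism.
\end{proof}

\appendix
\section{}

\subsection{Minimizing boundaries}\label{app:facts}
We use the following facts about locally perimeter minimizing sets in smooth Riemannian manifolds.
\begin{enumerate}
\item[(G1)] Their boundaries satisfy the monotonicity formula, and so a uniform lower density bound. If the metrics converge smoothly, minimizers subconverge to a minimizer. The supports converge in the Hausdorff sense, and by Allard's theorem the convergence is smooth at regular points of multiplicity one \cite{Si1}. The same holds for homologically minimizing integral cycles.
\item[(G2)] Such a boundary has locally finitely many components, and the regular part of each component is connected \cite{BG,Il}.
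\item[(G3)] If $E\subset E'$ are both locally minimizing and $x\in\p E\cap\p E'$, then $E=E'$ near $x$ \cite{Si2}.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.2]{CMSW}}]\label{thm:CMSW}
Let $(N,g)$ be a closed oriented manifold of dimension $n+1\le11$, and let $0\ne\alpha\in H_n(N;\mathbf Z)$. There are metrics $g'$ arbitrarily $C^\infty$-close to $g$ for which every minimizing integral current in $\alpha$ is a sum of disjoint smooth closed hypersurfaces with integer multiplicities.
\end{theorem}

\subsection{Local generic regularity}
Let $(\hat U,g)$ be an oriented manifold of dimension $n+1\le11$. Let $E\subset\hat U$ have nonempty compact connected boundary $T$, and suppose that it minimizes perimeter among its compactly supported modifications.

\begin{lemma}\label{lem:two}
There are metrics $g_k\to g$, converging smoothly, and sets $E_k$ whose boundaries are smooth and stable minimal for $g_k$. The tensors $g_k-g$ and the sets $E_k\triangle E$ are supported in any prescribed neighborhood of $T$. The boundaries $\p E_k$ converge to $T$, smoothly and with multiplicity one at regular points.
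\end{lemma}

\begin{proof}
We make $T$ the unique minimizer of a homology class in a closed manifold. Let $N$ be a compact connected smooth neighborhood of $T$, and let $N'\Subset N''\Subset\mathrm{int}\,N$ be smaller ones. By minimality, $\p N$ meets both $E$ and its complement. Doubling a path between these two parts of $\p N$ shows that $T$ defines a class $\alpha$ of infinite order in the homology of the double $\hat N$.

Choose a smooth $\beta\ge0$ whose zero set is $T$, and let $\epsilon>0$ be small. Fix a metric $g_*$ on $\hat N$, and a large $\Lambda$. Choose a metric $\hat g$ on $\hat N$ with
\[
\hat g=(1+\epsilon\beta)g\text{ on }N',\qquad \hat g\ge(1+\epsilon\beta)g\text{ on }N,\qquad\hat g=\Lambda^2g_*\text{ off }N''.
\]
A minimizer of $\alpha$ which leaves $\mathrm{int}\,N$ has mass at least $c\Lambda^n$, by (G1). For large $\Lambda$ this exceeds $\vol(T)$. So every minimizer $T'$ lies in $\mathrm{int}\,N$.

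Folding $\hat N$ onto $N$ shows that $T'$ is homologous to $T$ in $N$. It is therefore the boundary of an integer valued $BV$ function equal to $\mathbf 1_E$ near $\p N$. By the coarea formula and minimality, this function is the indicator of a compactly supported modification of $E$. Thus the $g$-mass of $T'$ is at least $\vol(T)$. Its $\hat g$-mass is strictly larger unless it is supported in $T$. In that case (G2) and the constancy theorem give $T'=T$.

By uniqueness and (G1), for metrics close to $\hat g$ every minimizer lies close to $T$. By the preceding argument it bounds a modification of $E$ supported near $T$. Choose such a metric by Theorem \ref{thm:CMSW}, and interpolate it with $g$ away from $T$ using a fixed cutoff in $N'$. Letting $\epsilon$ and the perturbation tend to zero proves the lemma.
\end{proof}

\begin{lemma}\label{lem:one}
Suppose also that $\hat U$ has a free isometric involution $\iota$ exchanging $E$ with its complement. Then there are sets $E_k$ with $\overline E\subset\mathrm{int}\,E_k$, and metrics $w_k^{2/n}(g+b_k)$ on $\hat U/\iota$, such that:
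\begin{enumerate}
\item[(1)] $\p E_k$ projects to a smooth, embedded, two-sided, stable minimal hypersurface;
\item[(2)] $E_k\triangle E$, $b_k$ and $w_k-1$ are supported in any prescribed neighborhood of $T$;
\item[(3)] $b_k\to0$ smoothly, $w_k\to1$ in $C^1$, and $\nabla^2w_k\le o(1)\,g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Construct $\hat g$ as above, with $\beta$ and $N'$ invariant under $\iota$. Let $B\subset N'$ be a small ball around a regular point of $T$, with $B\cap\iota B=\emptyset$. On $B$ let $t$ be the signed distance to $T$, positive outside $E$. Choose $\chi\in C_c^\infty(B)$ with $\chi\ge0$ and $\chi|_T\not\equiv0$. For small $\delta>0$ put
\[
w=1-\delta\,t\chi .
\]
Write $\mathcal P$ and $\mathcal P_w$ for the perimeters of $\hat g$ and $w^{2/n}\hat g$. Let $\p E'$ be any minimizer of $\alpha$ for the second metric.

We first show that $E\subset E'$. Since $w\ge1$ on $\overline E$ and $w=1$ on $T$,
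\[
\mathcal P_w(E'\cap E)\ge\mathcal P(E'\cap E)\ge\mathcal P(E)=\mathcal P_w(E).
\]
Also $\mathcal P_w(E'\cup E)\ge\mathcal P_w(E')$. By \eqref{eq:sub}, equality holds throughout. The uniqueness of $T$ then gives $E'\cap E=E$.

Next we show that $\p E'\cap T=\emptyset$. For small $\delta$, the boundary $\p E'$ is a smooth graph over the connected set $T\cap B$, by (G1). In the new metric $T\cap B$ has outward mean curvature $-\delta\chi$, which is nonpositive and not identically zero. The Hopf maximum principle excludes contact in $B$. Outside $\spt\,\chi$ both sets are locally minimizing for $\hat g$, so the contact set is open in $T$ by (G3). It is also closed, and $T$ is connected. Hence it is empty.

By compactness there is $\tau>0$ such that, for all metrics close enough to $w^{2/n}\hat g$, every minimizer has distance more than $2\tau$ from $\overline E$. Choose one of these metrics with a smooth minimizer, by Theorem \ref{thm:CMSW}. The projection to $\hat U/\iota$ is injective on $\hat U\setminus\overline E$, so the minimizer projects to an embedded two-sided hypersurface.

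It remains to extend the metric across the image of $T$. The small perturbation from Theorem \ref{thm:CMSW} is cut off away from the minimizer. Together with $\epsilon\beta g$, cut off in $N'$, it gives $b_k$. The factor $w$ descends from $\hat U\setminus\overline E$ to the function $1-\delta\chi\max(t,0)$ on the image of $B$. Replace $\max(t,0)$ by a smooth convex function $\vartheta(t)$ which agrees with it for $|t|\ge\tau$. This does not alter the metric near the minimizer. The function $w_k=1-\delta\chi\,\vartheta(t)$ satisfies
\[
\|w_k-1\|_{C^1}=O(\delta),\qquad \nabla^2w_k=-\delta\chi\,\vartheta''\,dt^2+O(\delta)\le O(\delta)\,g,
\]
uniformly in $\tau$. Letting $\epsilon$, $\delta$ and the perturbation tend to zero completes the proof.
\end{proof}

\end{document}
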